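\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\title{Maximum Edge-Colorable Subgraphs\\ Beyond Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu_k(G)$ be the largest number of edges in a $k$-edge-colorable subgraph of a multigraph $G$, and let $b(G)$ be the least number of vertices whose removal makes $G$ bipartite. Karapetyan and Mkrtchyan proved that $\nu_k(G)$ is concave in $k$ when $G$ is bipartite. They conjectured that $2\nu_k(G)\ge\nu_{k-i}(G)+\nu_{k+i}(G)-b(G)$ for every $G$. The case $b(G)=i=1$ is an earlier conjecture of Hambardzumyan and Mkrtchyan.

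We show that both conjectures fail for every $k\ge 2$, and we find the correct error term. Every multigraph satisfies $2\nu_k(G)\ge\nu_{k-i}(G)+\nu_{k+i}(G)-k\,b(G)$, and for every $k\ge2$ and every value of $b(G)$ some simple graph attains equality with $i=1$.

We also determine how well the Maximum $k$-Edge-Colorable Subgraph problem can be approximated in terms of $b(G)$. A polynomial-time algorithm achieves additive error $\floor{k/2}b(G)$, and any smaller error is NP-hard to achieve, for all fixed $k\ge2$ and $b(G)\ge1$. In particular, the problem is NP-hard for graphs that are one vertex away from being bipartite.
\end{abstract}

\section{Introduction}

Our graphs are finite and loopless, and they may have parallel edges unless they are called simple. A graph is \emph{$k$-edge-colorable} if its edge set is a union of $k$ matchings. For an integer $k\ge0$, let $\nu_k(G)$ be the maximum number of edges in a $k$-edge-colorable subgraph of $G$. Thus $\nu_0(G)=0$, and $\nu_1(G)$ is the matching number.

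One would expect each additional color to gain no more edges than the previous one, i.e.\ the sequence $\nu_0(G),\nu_1(G),\ldots$ to be concave. Karapetyan and Mkrtchyan~\cite{KM} proved that this is so for bipartite graphs. In general it is not, and the question is how far from concave the sequence can be when $G$ is close to bipartite. Let $b(G)$ be the minimum size of a set $S\subseteq V(G)$ such that $G-S$ is bipartite. The graph $G$ is \emph{nearly bipartite} if $b(G)\le1$. Two answers have been proposed.

\begin{conjecture}[Hambardzumyan and Mkrtchyan~\cite{HM}]\label{conj:HM}
For every $k\ge2$ and every nearly bipartite graph $G$,
\[\nu_k(G)\ge\floor{\frac{\nu_{k-1}(G)+\nu_{k+1}(G)}{2}}.\]
\end{conjecture}

\begin{conjecture}[Karapetyan and Mkrtchyan~\cite{KM}]\label{conj:KM}
For every graph $G$ and all $0\le i\le k$,
\[\nu_k(G)\ge\frac{\nu_{k-i}(G)+\nu_{k+i}(G)-b(G)}{2}.\]
\end{conjecture}

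Conjecture~\ref{conj:KM} implies Conjecture~\ref{conj:HM}. The latter was verified in~\cite{HM} for graphs with at most one cycle, and the former was verified in~\cite{KM} for $b(G)=0$. We know of no other settled cases, apart from trivial ones such as $k\le1$.

\subsection{Our Combinatorial Results}

Deleting a vertex lowers $\nu_j$ by at most $j$. Hence the theorem of~\cite{KM} gives the inequality of Conjecture~\ref{conj:KM} with $2k\,b(G)$ in place of $b(G)$. A short argument halves this term.

\begin{theorem}\label{thm:upper}
For every graph $G$ and all $0\le i\le k$,
\[\nu_k(G)\ge\frac{\nu_{k-i}(G)+\nu_{k+i}(G)-k\,b(G)}{2}.\]
\end{theorem}

Our main result is that the coefficient $k$ cannot be lowered at all.

\begin{theorem}\label{thm:tight}
For all integers $k\ge2$ and $b\ge1$ there is a simple graph $G$ with $b(G)=b$ and
\[\nu_k(G)=\frac{\nu_{k-1}(G)+\nu_{k+1}(G)-kb}{2}.\]
\end{theorem}

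Taking $b=1$ settles both conjectures.

\begin{corollary}
Conjectures~\ref{conj:HM} and~\ref{conj:KM} are false for every $k\ge2$, even for simple graphs. The largest amount by which a nearly bipartite graph violates Conjecture~\ref{conj:HM} is exactly $\floor{k/2}$.
\end{corollary}

For instance, for $k=2$ we obtain a nearly bipartite simple graph on $64$ vertices with $\nu_1=32$, $\nu_2=60$ and $\nu_3=90$. All our extremal examples have $i=1$. We do not know whether Theorem~\ref{thm:upper} can be improved for a prescribed $i$ with $2\le i<k$.

The next result bounds the number of edges that have to stay uncolored, and it is the basis of our algorithm. A \emph{fractional odd cycle transversal} of $G$ is a function $z:V(G)\to\mathbb{R}_{\ge0}$ such that $\sum_{v\in V(C)}z(v)\ge1$ for every odd cycle $C$. Let $b^*(G)$ be the minimum of $\sum_v z(v)$ over all such functions. Clearly $b^*(G)\le b(G)$.

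\begin{theorem}\label{thm:uncolored}
Let $G=(V,E)$ be a graph of maximum degree at most $k$. In polynomial time one can properly color at least $|E|-\floor{k/2}b^*(G)$ edges of $G$ with $k$ colors.
\end{theorem}

For $k\ge2$ the bound is attained by the triangle with edge multiplicities $\floor{k/2}$, $\floor{k/2}$ and $\lceil k/2\rceil$, and by disjoint unions of such triangles.

\subsection{Approximation Algorithms}

The {\sc Maximum $k$-Edge-Colorable Subgraph} problem (maximum $k$-ECS) asks for a $k$-edge-colorable subgraph with $\nu_k(G)$ edges in a given graph $G$. Feige, Ofek and Wieder~\cite{FOW} showed that it is APX-hard for every fixed $k\ge2$, and they gave constant-factor approximation algorithms. The parameterized complexity of the case $k=2$ is studied in~\cite{M24}.

For bipartite graphs the problem is solvable in polynomial time by K\H{o}nig's theorem. One might hope for the same in nearly bipartite graphs. Eggan and Plantholt~\cite{EP} determined their chromatic index, and Reed~\cite{Reed} gave a simple polynomial-time algorithm that computes it. So in this class it is easy to decide whether \emph{all} edges can be colored. It turns out that maximizing the number of colored edges is hard, and we can say exactly which additive error is achievable.

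\begin{theorem}\label{thm:alg}
There is an algorithm which, given a graph $G$ and an integer $k$, properly colors at least $\nu_k(G)-\floor{k/2}b^*(G)\ge\nu_k(G)-\floor{k/2}b(G)$ edges of $G$ with $k$ colors. Its running time is polynomial in the size of the input.
\end{theorem}

The algorithm neither needs nor computes a set of vertices meeting all odd cycles, and it remains polynomial when $k$ and $b(G)$ are unbounded.

\begin{theorem}\label{thm:hard}
Fix integers $k\ge2$ and $b\ge1$. Unless ${\rm P}={\rm NP}$, no polynomial-time algorithm finds, in every simple graph $G$ with $b(G)\le b$, a $k$-edge-colorable subgraph with more than $\nu_k(G)-\floor{k/2}b$ edges. Moreover, computing $\nu_k(G)$ is NP-hard for nearly bipartite simple graphs.
\end{theorem}

Table~\ref{tab} summarizes the situation.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
graphs & complexity & best additive error & reference\\
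\hline\hline
bipartite & polynomial & $0$ & classical, see~\cite{Schrijver}\\
nearly bipartite & NP-hard & $\floor{k/2}$ & Theorems~\ref{thm:alg} and~\ref{thm:hard}\\
$b(G)\le b$, where $b\ge1$ & NP-hard & $\floor{k/2}b$ & Theorems~\ref{thm:alg} and~\ref{thm:hard}\\
\hline
\end{tabular}
\caption{\label{tab}Maximum $k$-ECS for $k\ge2$ in polynomial time, assuming ${\rm P}\ne{\rm NP}$}
\end{table}

\subsection{Preliminaries}

A \emph{coloring} of a graph assigns colors from $\{1,\ldots,k\}$ to some of its edges so that every color class is a matching. The remaining edges are \emph{uncolored}. A color is \emph{free} at a vertex if no edge at this vertex has that color.

For distinct colors $\alpha$ and $\beta$, an \emph{$(\alpha,\beta)$-chain} is a component of the spanning subgraph formed by the edges colored $\alpha$ or $\beta$. It is an even cycle or a path, possibly a single vertex. \emph{Swapping} the two colors on a chain gives another coloring. To \emph{augment} a coloring means to find, in polynomial time, a coloring with more colored edges.

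A \emph{$k$-matching} is a subgraph of maximum degree at most $k$. We need three classical facts, all of which can be found in~\cite{Schrijver}.
\begin{enumerate}[(F1)]
\item A bipartite graph of maximum degree at most $k$ is $k$-edge-colorable (K\H{o}nig's theorem).
\item Let $G$ be bipartite and let $x:E(G)\to[0,1]$ have sum at most $k$ on the edges at each vertex. Then $G$ has a $k$-matching with at least $\sum_e x(e)$ edges.
\item In any graph, a $k$-matching with the maximum number of edges can be found in polynomial time.
\end{enumerate}

\subsection{Our Approach and Organization of the Paper}

In Section~\ref{sec:structure} we attach an odd cycle to every uncolored edge. We show that the coloring can be augmented unless every vertex lies on at most $\floor{k/2}$ of these cycles. Attaching odd cycles to uncolored edges and proving that they are disjoint is an idea of Steffen~\cite{Steffen} for cubic graphs and of Mkrtchyan and Steffen~\cite{MS} for general graphs. Lemma~\ref{lem:disjoint} is a variant of their arguments. The scheme of moving uncolored edges and then bounding their number by sending charges was used by Kami\'nski and Kowalik~\cite{KK} for simple graphs, and by Farnik, Kowalik and Soca{\l}a~\cite{FKS} for multigraphs.

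Section~\ref{sec:networks} contains the construction behind Theorems~\ref{thm:tight} and~\ref{thm:hard}. It starts from the familiar correspondence between directed paths and bipartite matchings. A single vertex outside the bipartition can serve both as a source and as a sink. In a proper edge coloring, a path that leaves this vertex is not allowed to return to it. This one restriction turns a flow problem into a problem about disjoint paths with prescribed ends, which is neither concave nor tractable.

We prove the combinatorial theorems in Section~\ref{sec:proof} and the algorithmic ones in Section~\ref{sec:approx}.

\section{The structure of locally optimal colorings}\label{sec:structure}

Throughout this section $G$ has maximum degree at most $k$, and we are given a coloring of $G$. At each vertex $x$ there are at least as many free colors as uncolored edges. So we may fix a \emph{labeling} $\lambda$, which gives every uncolored edge $e$ at $x$ a color $\lambda(x,e)$ that is free at $x$, with different edges at $x$ getting different colors. For an uncolored edge $e=xy$ put $\Lambda(e)=\{\lambda(x,e),\lambda(y,e)\}$.

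\subsection{Moving uncolored edges}

\begin{lemma}\label{lem:cycle}
Let $e=xy$ be uncolored, $\alpha=\lambda(x,e)$ and $\beta=\lambda(y,e)$. We can augment the coloring, unless $\alpha\ne\beta$ and the $(\alpha,\beta)$-chain containing $x$ is a path of even length with ends $x$ and $y$.
\end{lemma}
\begin{proof}
If $\alpha=\beta$, we give $e$ this color. Otherwise the chain containing $x$ is a path with end $x$, because $\alpha$ is free at $x$. If it avoids $y$, we swap its colors and color $e$ with $\beta$. If it contains $y$, then $y$ is its other end, because $\beta$ is free at $y$. In that case its first edge has color $\beta$ and its last edge has color $\alpha$, so its length is even.
\end{proof}

From now on assume that Lemma~\ref{lem:cycle} yields no augmentation for any uncolored edge $e$. Denote the path by $P_e$, and let $C_e$ be the odd cycle $P_e+e$. The following is immediate from the fact that $P_e$ is a whole chain.

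\begin{observation}\label{obs:closed}
Let $e$ be an uncolored edge.
\begin{enumerate}[$(i)$]
\item Every edge that has an end on $C_e$ and a color in $\Lambda(e)$ belongs to $P_e$.
\item If $x$ is an end of $e$, then $x$ is the only vertex of $C_e$ at which $\lambda(x,e)$ is free.
\end{enumerate}
\end{observation}

\begin{lemma}\label{lem:move}
Let $e$ be uncolored, $w\in V(C_e)$ and $\alpha\in\Lambda(e)$. We can make $\alpha$ free at $w$, keeping the number of colored edges, by recoloring only edges of $C_e$ and using only colors from $\Lambda(e)$.
\end{lemma}
\begin{proof}
Let $\Lambda(e)=\{\alpha,\beta\}$. Leave one edge of $C_e$ at $w$ uncolored. The other edges of $C_e$ form a path with end $w$. Color it $\beta,\alpha,\beta,\ldots$, starting from $w$. The result is a coloring by Observation~\ref{obs:closed}$(i)$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $e$ and $f$ be distinct uncolored edges with $\Lambda(e)\cap\Lambda(f)\ne\emptyset$. If $C_e$ and $C_f$ have a common vertex, then we can augment the coloring.
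\end{lemma}
\begin{proof}
Write $e=xy$ and $f=x'y'$, where $\lambda(x,e)=\lambda(x',f)=\alpha$, and let $\gamma=\lambda(y',f)$. The definition of a labeling gives $x\ne x'$. Hence $x'\notin V(C_e)$ by Observation~\ref{obs:closed}$(ii)$.

Follow $P_f$ from $x'$ to its first vertex $w$ on $C_e$, and call this subpath $Q$. The last edge of $Q$ has an end on $C_e$ but does not belong to $C_e$. By Observation~\ref{obs:closed}$(i)$ its color is not in $\Lambda(e)$. So this color is $\gamma$, and $\gamma\notin\Lambda(e)$. Since $\gamma$ is free at $y'$, we have $w\ne y'$. As $y'$ is the last vertex of $P_f$, it does not lie on $Q$.

Use Lemma~\ref{lem:move} to make $\alpha$ free at $w$. This changes no edge of $Q$, no edge at $x'$, and nothing in the color class of $\gamma$. Now $\alpha$ is free at both ends of $Q$, so $Q$ is a whole $(\alpha,\gamma)$-chain. After we swap its colors, $\gamma$ is free at $x'$, and it is still free at $y'$. We color $f$ with $\gamma$.
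\end{proof}

\subsection{Charging a transversal}

Call a coloring with a labeling \emph{locally optimal} if Lemma~\ref{lem:cycle} yields no augmentation and no two uncolored edges satisfy the assumptions of Lemma~\ref{lem:disjoint}.

\begin{lemma}\label{lem:charge}
A locally optimal coloring has at most $\floor{k/2}b^*(G)$ uncolored edges.
\end{lemma}
\begin{proof}
Let $z$ be a fractional odd cycle transversal of total weight $b^*(G)$. Each vertex $v$ sends charge $z(v)$ to every uncolored edge $e$ with $v\in V(C_e)$. Since $C_e$ is an odd cycle, every uncolored edge receives charge at least $1$.

By local optimality, the two-element sets $\Lambda(e)$ with $v\in V(C_e)$ are pairwise disjoint. So there are at most $\floor{k/2}$ such edges $e$, and $v$ sends at most $\floor{k/2}z(v)$ in total. Summing over $v$ gives the bound.
\end{proof}

\section{Encoding networks}\label{sec:networks}

\subsection{Routes and colors}

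\begin{definition}
A \emph{network} is a loopless digraph $D$ in which no two arcs join the same pair of nodes, together with a partition of its nodes into \emph{terminals} and \emph{inner nodes}. We require that every inner node has in-degree at most $1$ or out-degree at most $1$. A terminal is \emph{mixed} if it has both an entering and a leaving arc.

A \emph{route} is a directed path whose ends are two \emph{distinct} terminals and whose other nodes are inner. A \emph{$j$-routing} is a set of pairwise arc-disjoint routes that can be colored with $j$ colors so that routes with a common end get different colors. Let $\rho_j(D)$ be the maximum size of a $j$-routing.
\end{definition}

By the degree condition, arc-disjoint routes have no inner node in common. Given a set of arc-disjoint routes, its \emph{end graph} has the terminals as vertices and has one edge for each route, joining its ends. The set is a $j$-routing exactly when its end graph is $j$-edge-colorable.

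For a network $D$ and an integer $m\ge1$ we build a graph $G_m(D)$ as follows.
\begin{itemize}
\item Each inner node $w$ becomes a copy of $K_{m,m}$, the \emph{block} of $w$, with sides $X_w$ and $Y_w$. We fix vertices $x_w\in X_w$ and $y_w\in Y_w$.
\item Each terminal $t$ becomes a single vertex, and we put $x_t=y_t=t$.
\item Each arc from $u$ to $w$ becomes the edge $y_ux_w$.
\end{itemize}

\begin{lemma}\label{lem:encode}
Let $D$ be a network with $n$ inner nodes and at most $b$ mixed terminals, and let $G=G_m(D)$. Then $G$ is simple, $b(G)\le b$, and
\[\nu_j(G)=jmn+\rho_j(D)\qquad\text{for } j=1,\ldots,m.\]
\end{lemma}
\begin{proof}
The graph is simple because no two arcs join the same pair of nodes. Delete the mixed terminals. Put the sets $Y_w$ and the remaining terminals that have a leaving arc on one side, and all other vertices on the other side. Every remaining edge joins the two sides, so $b(G)\le b$.

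For the lower bound on $\nu_j(G)$, take a maximum $j$-routing colored with $1,\ldots,j$. At most one route passes through each inner node $w$. Color the edges of the block of $w$ properly with $1,\ldots,m$. If a route passes through $w$, permute the colors in the block so that $x_wy_w$ has the color of this route, and then uncolor $x_wy_w$. Next uncolor all edges with colors greater than $j$. Finally, give the edges corresponding to the arcs of each route the color of that route.

This coloring is proper. Indeed, each of $x_w$ and $y_w$ receives at most one new edge, whose color is the one removed from $x_wy_w$, and the routes ending at a terminal have different colors. A route with $r$ inner nodes removes $r$ block edges and adds $r+1$ other edges. Hence $jmn+\rho_j(D)$ edges are colored.

For the upper bound, let $M$ be a matching of $G$, and let $A$ be the set of arcs whose edges are in $M$. At most one arc of $A$ enters any inner node, at most one leaves it, and every terminal meets at most one arc of $A$. So $A$ splits into node-disjoint directed paths and directed cycles, and terminals occur only as ends of the paths.

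A block contains at most $m$ edges of $M$. If an arc of $A$ meets $w$, then the block of $w$ contains at most $m-1$ edges of $M$. Therefore
\[|M|\le mn+\sum_K\bigl(\text{number of arcs of }K-\text{number of inner nodes of }K\bigr),\]
where $K$ ranges over the paths and cycles of $A$. The term of $K$ equals $1$ if $K$ is a route, and it is at most $0$ otherwise. So $A$ contains at least $|M|-mn$ routes, no two of which have a common end.

Apply this to $j$ disjoint matchings with $\nu_j(G)$ edges in total. The routes obtained are pairwise arc-disjoint, and coloring each by the index of its matching shows that they form a $j$-routing. There are at least $\nu_j(G)-jmn$ of them.
\end{proof}

\subsection{Two gadgets}

Fix $k\ge2$. The term $jmn$ in Lemma~\ref{lem:encode} is linear in $j$, so we need a network whose sequence $\rho_j$ is far from concave. We assemble it from the two gadgets in Fig.~\ref{fig:gadgets}. An arc from $u$ to $w$ is written $uw$.

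The \emph{short gadget} has terminals $v,s,t$, a directed path $w_1w_2w_3$ of inner nodes, and the further arcs
\[vw_1,\quad sw_1,\quad w_2v,\quad sw_3,\quad w_3t.\]
In addition it has $k-1$ arcs from $s$ to $k-1$ new terminals.

The \emph{long gadget} has terminals $v,s,t,p,q$, a directed path $w_1w_2\ldots w_6$ of inner nodes, and the further arcs
\[pw_1,\quad w_1t,\quad vw_2,\quad w_3t,\quad sw_4,\quad w_5v,\quad sw_6,\quad w_6q.\]
In addition it has $k-1$ arcs from $s$ to $k-1$ new terminals, and $k-1$ arcs from another $k-1$ new terminals to $t$.

In both gadgets the additional arcs are called \emph{spokes}. Each spoke is a route by itself, and every other route contains an inner node.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,scale=0.95,
 inn/.style={circle,draw,inner sep=1pt,font=\footnotesize},
 ter/.style={rectangle,draw,minimum size=5mm,inner sep=1pt,font=\footnotesize}]
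\foreach \i in {1,2,3} \node[inn] (a\i) at (1.2*\i,0) {$w_{\i}$};
\node[ter] (v) at (1.8,1.5) {$v$};
\node[ter] (s) at (2.4,-1.4) {$s$};
\node[ter] (t) at (4.8,0) {$t$};
\foreach \x/\y in {a1/a2,a2/a3,v/a1,s/a1,a2/v,s/a3,a3/t} \draw[->] (\x)--(\y);
\begin{scope}[xshift=6.6cm]
\foreach \i in {1,...,6} \node[inn] (b\i) at (1.2*\i,0) {$w_{\i}$};
\node[ter] (P) at (0,0) {$p$};
\node[ter] (Q) at (8.4,0) {$q$};
\node[ter] (V) at (4.2,1.5) {$v$};
\node[ter] (T) at (2.4,-1.4) {$t$};
\node[ter] (S) at (6,-1.4) {$s$};
\foreach \x/\y in {P/b1,b1/b2,b2/b3,b3/b4,b4/b5,b5/b6,b6/Q,b1/T,V/b2,b3/T,S/b4,b5/V,S/b6}
  \draw[->] (\x)--(\y);
\end{scope}
\end{tikzpicture}
\caption{\label{fig:gadgets}The short and the long gadget. Terminals are squares, and spokes are not drawn.}
\end{figure}

Let $D_k$ be obtained from $k-1$ short gadgets and one long gadget by identifying their terminals $v$. It is a network, and $v$ is its only mixed terminal. Since no route has $v$ as an internal node, every route lies in a single gadget.

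\begin{lemma}\label{lem:outer}
We have $\rho_{k-1}(D_k)\ge k^2+k-1$ and $\rho_{k+1}(D_k)\ge k^2+2k+1$.
\end{lemma}
\begin{proof}
For the first bound take all spokes, the route $vw_1w_2w_3t$ in each short gadget, and the route $pw_1\ldots w_6q$ in the long gadget. These routes are arc-disjoint. Their end graph is a disjoint union of stars with $k-1$ edges each and the single edge $pq$. As $k\ge2$, they form a $(k-1)$-routing. Its size is $(k-1)k+(2k-1)=k^2+k-1$.

For the second bound take all spokes, the routes $sw_1w_2v$ and $sw_3t$ in each short gadget, and the routes
\[pw_1t,\qquad vw_2w_3t,\qquad sw_4w_5v,\qquad sw_6q\]
in the long gadget. These routes are again arc-disjoint. In their end graph $v$ has $k+1$ neighbors, and each of them is also adjacent to $k$ leaves of its own. So the end graph is a tree of maximum degree $k+1$, and by (F1) we have a $(k+1)$-routing. Its size is $(k-1)(k+1)+(2k+2)=k^2+2k+1$.
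\end{proof}

\begin{lemma}\label{lem:middle}
We have $\rho_k(D_k)\le k^2+k$.
\end{lemma}
\begin{proof}
Fix a $k$-routing. At most $k$ of its routes have any given terminal as an end. We show that it has at most $k$ routes in each short gadget and at most $2k$ routes in the long gadget. This gives at most $(k-1)k+2k=k^2+k$ routes in total.

Consider a short gadget. If all chosen routes in it have $s$ as an end, there are at most $k$ of them. Otherwise one of them starts at $v$. It cannot end at $v$, so it is $vw_1w_2w_3t$. This route contains all inner nodes of the gadget. The other chosen routes are therefore spokes, and the total is at most $1+(k-1)=k$.

Now consider the long gadget. If all chosen routes in it have $s$ or $t$ as an end, there are at most $2k$ of them. Otherwise one of them starts at $p$ or $v$ and ends at $v$ or $q$. Its ends are distinct, so it is one of
\[pw_1\ldots w_5v,\qquad pw_1\ldots w_6q,\qquad vw_2\ldots w_6q.\]
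Each of these omits at most one inner node of the gadget. Hence at most one other chosen route is not a spoke, and the total is at most $2+2(k-1)=2k$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take a maximum $(k-i)$-edge-colorable subgraph and a maximum $(k+i)$-edge-colorable subgraph of $G$. Let $H$ be their union on the vertex set $V(G)$, where an edge lying in both is taken twice. Then $H$ has $\nu_{k-i}(G)+\nu_{k+i}(G)$ edges and maximum degree at most $2k$.

Let $S$ be a set of $b(G)$ vertices such that $G-S$ has a bipartition $(A,B)$. Insert the vertices of $S$ one at a time into $A$ or $B$, each time choosing a side to which the vertex currently has at most $k$ edges of $H$. At the end at most $k\,b(G)$ edges of $H$ have both ends on the same side.

For an edge $e$ of $G$ between $A$ and $B$, let $x(e)\in\{0,\frac12,1\}$ be half the number of its copies in $H$. The sum of $x$ at each vertex is at most $k$, and
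\[\sum_e x(e)\ge\frac{\nu_{k-i}(G)+\nu_{k+i}(G)-k\,b(G)}{2}.\]
By (F2), the edges between $A$ and $B$ contain a $k$-matching of at least this size. By (F1) it is $k$-edge-colorable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $G_0=G_{k+1}(D_k)$. By Lemma~\ref{lem:encode} this graph is simple and nearly bipartite. The same lemma, together with Lemmas~\ref{lem:outer} and~\ref{lem:middle}, gives
\begin{align*}
\nu_{k-1}(G_0)+\nu_{k+1}(G_0)-2\nu_k(G_0)
&=\rho_{k-1}(D_k)+\rho_{k+1}(D_k)-2\rho_k(D_k)\\
&\ge(k^2+k-1)+(k^2+2k+1)-2(k^2+k)=k.
\end{align*}
Let $G$ be the disjoint union of $b$ copies of $G_0$. Then $b(G)\le b$, and each $\nu_j$ is additive over components. By Theorem~\ref{thm:upper},
\[kb\le\nu_{k-1}(G)+\nu_{k+1}(G)-2\nu_k(G)\le k\,b(G)\le kb.\]
So equality holds throughout, and in particular $b(G)=b$.
\end{proof}

This also shows that the bounds in Lemmas~\ref{lem:outer} and~\ref{lem:middle} are equalities. The network $D_2$ has $9$ inner nodes and $10$ terminals. Hence $G_3(D_2)$ has $64$ vertices, and $\nu_1=27+5$, $\nu_2=54+6$, $\nu_3=81+9$, as stated in the introduction.

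The coloring in Theorem~\ref{thm:uncolored} is found by the following procedure.

\begin{algorithm}\label{alg}
The input is a graph of maximum degree at most $k$. Initially all edges are uncolored.
\begin{enumerate}
\item Choose a labeling for the current coloring.
\item If Lemma~\ref{lem:cycle} yields an augmentation for some uncolored edge, perform it and go to Step~1.
\item If two uncolored edges satisfy the assumptions of Lemma~\ref{lem:disjoint}, perform the augmentation and go to Step~1.
\item Return the current coloring.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:uncolored}]
If $k\ge|E|$, give every edge its own color. Otherwise run Algorithm~\ref{alg}. It performs at most $|E|$ augmentations. Between two of them it computes one chain for each uncolored edge and compares these chains in pairs, which takes polynomial time. The returned coloring is locally optimal, so Lemma~\ref{lem:charge} gives the bound.
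\end{proof}

\section{Approximation Algorithms}\label{sec:approx}

As in~\cite{FOW}, we first pass to a maximum $k$-matching and then color it.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Use (F3) to find a maximum $k$-matching $F$ of $G$. Every $k$-edge-colorable subgraph is a $k$-matching, so $|E(F)|\ge\nu_k(G)$. Every odd cycle of $F$ is an odd cycle of $G$, so $b^*(F)\le b^*(G)$. Now apply Theorem~\ref{thm:uncolored} to $F$.
\end{proof}

The matching lower bound rests on the following theorem of Fortune, Hopcroft and Wyllie.

\begin{theorem}[\cite{FHW}]\label{thm:FHW}
Given a digraph $Q$ and four distinct nodes $s_1,t_1,s_2,t_2$, it is NP-complete to decide whether $Q$ has two node-disjoint directed paths, one from $s_1$ to $t_1$ and one from $s_2$ to $t_2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take an instance of the problem in Theorem~\ref{thm:FHW}. We may assume that $Q$ has no loops or parallel arcs. We build a gadget from it. Replace every node $u$ of $Q$ by two inner nodes $u^-,u^+$ and the arc $u^-u^+$. Replace every arc $uw$ of $Q$ by $u^+w^-$. Then add terminals $v,p,q$ and the arcs
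\[vs_1^-,\qquad t_1^+q,\qquad ps_2^-,\qquad t_2^+v.\]
Every $u^-$ has out-degree $1$ and every $u^+$ has in-degree $1$, so the gadget is a network.

Only two arcs leave terminals, so the gadget has at most two arc-disjoint routes. Suppose it has two. Then they start at $v$ and $p$, and they end at $v$ and $q$ in some order. The route from $v$ cannot end at $v$. So it ends at $q$, and the route from $p$ ends at $v$. The routes have no common inner node, so they give node-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$ in $Q$. Conversely, two such paths give two arc-disjoint routes, from $v$ to $q$ and from $p$ to $v$.

Let $r=\floor{k/2}\ge1$. Take $r$ copies of the gadget and identify their terminals $v$. Let $D$ be the disjoint union of $b$ copies of the result, let $n$ be its number of inner nodes, and put $G=G_k(D)$. This graph can be built in polynomial time. By Lemma~\ref{lem:encode} it is simple, $b(G)\le b$, and $\nu_k(G)=k^2n+\rho_k(D)$.

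If the two paths do not exist, each gadget contributes at most one route, so
\[\nu_k(G)\le k^2n+rb.\]
If they exist, take two routes in each gadget. Their end graph consists of $b$ stars with $2r\le k$ edges each, so
\[\nu_k(G)=k^2n+2rb.\]
Consequently, an algorithm that always finds a $k$-edge-colorable subgraph with more than $\nu_k(G)-rb$ edges returns more than $k^2n+rb$ edges exactly when the two paths exist. This proves the first assertion. The value of $\nu_k(G)$ also separates the two cases, and taking $b=1$ gives the second assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EP} L.~Eggan and M.~Plantholt. The chromatic index of nearly bipartite multigraphs. \emph{J. Combin. Theory Ser. B}, 40:71--80, 1986.

\bibitem{FKS} M.~Farnik, {\L}.~Kowalik, and A.~Soca{\l}a. Beyond the Shannon's bound. arXiv preprint, 2013.

\bibitem{FOW} U.~Feige, E.~Ofek, and U.~Wieder. Approximating maximum edge coloring in multigraphs. In \emph{Proc. APPROX 2002}, LNCS 2462, pages 108--121, 2002.

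\bibitem{FHW} S.~Fortune, J.~Hopcroft, and J.~Wyllie. The directed subgraph homeomorphism problem. \emph{Theoret. Comput. Sci.}, 10:111--121, 1980.

\bibitem{HM} L.~Hambardzumyan and V.~Mkrtchyan. Graphs, disjoint matchings and some inequalities. arXiv:1512.02546, 2015.

\bibitem{KK} M.~Kami\'nski and {\L}.~Kowalik. Beyond the Vizing's bound for at most seven colors. \emph{SIAM J. Discrete Math.}, 28:1334--1362, 2014.

\bibitem{KM} L.~Karapetyan and V.~Mkrtchyan. On maximum $k$-edge-colorable subgraphs of bipartite graphs. arXiv:1807.06556, 2018.

\bibitem{M24} V.~Mkrtchyan. The maximum 2-edge-colorable subgraph problem and its fixed-parameter tractability. \emph{J. Graph Algorithms Appl.}, 28(1):129--147, 2024.

\bibitem{MS} V.~Mkrtchyan and E.~Steffen. Maximum $\Delta$-edge-colorable subgraphs of class II graphs. \emph{J. Graph Theory}, 70:473--482, 2012.

\bibitem{Reed} B.~Reed. Edge coloring nearly bipartite graphs. \emph{Oper. Res. Lett.}, 24:11--14, 1999.

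\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{Steffen} E.~Steffen. Measurements of edge-uncolorability. \emph{Discrete Math.}, 280:191--214, 2004.

\end{thebibliography}

\end{document}
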